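\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Weak-type bounds for the square function]{Best weak-type bounds for the martingale square function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The martingale square function is considered as a map from $L^p$ to weak $L^p$. Its norm, found by Cox in 1982 for $p=1$, is determined for every $1<p<2$. The answer is given by the value at zero of the solution of a scalar initial value problem, and it is the same for real and for Hilbert-space-valued martingales. It is enclosed between two explicit expressions that agree at $p=1$ and at $p=2$. The initial data, and the convexity on which the proof turns, come from work of Ben Said and Sinnamon on the dual Hardy operator minus identity.
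\end{abstract}

\maketitle

\section{Introduction}
A martingale $f=(f_n)_{n\ge0}$, with differences $d_0=f_0$ and $d_n=f_n-f_{n-1}$, has square function and $L^p$-norm
$$
S(f)=\Big(\sum_{n=0}^\infty|d_n|^2\Big)^{1/2}\quad\text{and}\quad\|f\|_p=\sup_n\big(\E|f_n|^p\big)^{1/p}.
$$
Let $K_p$ be the least constant such that
\begin{equation}\label{weak}
\lambda^p\,\Prob(S(f)\ge\lambda)\le K_p^p\,\|f\|_p^p
\end{equation}
for all real martingales $f$ and all $\lambda>0$. Orthogonality of the differences gives $K_2=1$. Burkholder proved in \cite{Bu1} that $K_1$ is finite, and Cox found its value.

\begin{theorem}[\cite{Cox}]\label{Cox}
If $f$ is a real martingale and $\lambda>0$, then
$$
\lambda\,\Prob(S(f)\ge\lambda)\le\sqrt e\,\|f\|_1.
$$
No constant smaller than $\sqrt e$ has this property.
\end{theorem}

For $1<p<2$, the sharp strong-type inequality of \cite{Bu3} gives $K_p\le(p-1)^{-1}$. Burkholder's weak-type theorem for differentially subordinate martingales, see \cite{Bu2,Bu4}, may be applied to the $\ell^2$-valued martingale $(d_0,\dots,d_n,0,\dots)$, and it gives
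\begin{equation}\label{old}
K_p^p\le 2/\Gamma(p+1).
\end{equation}
For dyadic and conditionally symmetric martingales, the best constant at $p=1$ is the subject of \cite{Bo,Os1,HIV}. Chapter 8 of \cite{Os2} surveys sharp inequalities for $S(f)$. Stolyarov, Vasyunin, Zatitskiy and Zlotnikov, who obtain sharp moment and tail bounds for martingales with bounded square function, point out in \cite{SVZZ} that the weak-type constants other than Cox's are unknown. We know of no later determination of $K_p$ for any $p$ between $1$ and $2$.

Our approach starts from a result on the dual Hardy operator, $H^*u(x)=\int_x^\infty u(t)\,dt/t$. Ben Said and Sinnamon proved in \cite{BS} that, for $1<p\le2$, the norm of $H^*-I$ on nonnegative, nonincreasing functions in $L^p$ is attained at $\chi_{(0,1)}$. Their argument rests on the function
\begin{equation}\label{h}
h(z)=\int_0^\infty|z+s-1|^pe^{-s}\,ds,\qquad z\ge0.
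\end{equation}
They show that $t\mapsto h(t^{1/p})$ is convex. This makes $h$ a potential against which the contributions of the successive steps of a step function telescope.

That result concerns martingales that jump only once. Give $(0,1)$ Lebesgue measure and put $T(x)=-\ln x$. For bounded $u$ supported in $(0,1)$, the process
$$
\int_0^{\min(t,T)}u(e^{-s})\,ds-u(e^{-T})\chi_{\{T\le t\}},\qquad t\ge0,
$$
is a martingale with final value $(H^*-I)u$ and square function $|u|$. (Martingale models of Hardy operators were used earlier in \cite{BO}, and integrals like \eqref{h} also occur in \cite{Bu2,SV}.) Thus $h(z)$ is the $p$th moment of a martingale that starts at $z$ and makes a single jump of size one.

To allow any number of jumps, we keep $h$ on $[1,\infty)$ and continue it differently to the left. Let $\varphi=h$ on $[1,\infty)$, and for $0<z<1$ let
\begin{equation}\label{ivp}
\varphi'(z)=\max_{\frac{2z}{1+z^2}\le\delta\le1}\ \frac1\delta\Big[\varphi(z)-(1-\delta^2)^{p/2}\,\varphi\Big(\frac{\delta-z}{\sqrt{1-\delta^2}}\Big)\Big].
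\end{equation}
At $\delta=1$ the subtracted term is read as its limit, $(1-z)^p$. The right-hand side uses $\varphi$ only on $[z,\infty)$, so this is an initial value problem, solved leftward from $\varphi(1)=\Gamma(p+1)$. We show that $\varphi$ inherits the convexity of $h$ and that this convexity produces a telescoping estimate for every martingale. The outcome is the value of $K_p$.

\begin{theorem}\label{main}
Let $1<p<2$. Problem \eqref{ivp} has a unique continuous solution $\varphi$, and the limit $B_p=\varphi(0+)$ exists and is positive. If $f$ is a martingale with values in a separable Hilbert space and $\lambda>0$, then
\begin{equation}\label{sharp}
\lambda^p\,\Prob(S(f)\ge\lambda)\le B_p^{-1}\|f\|_p^p.
\end{equation}
The constant cannot be decreased, even for real martingales. That is, $K_p=B_p^{-1/p}$.
\end{theorem}

The solution is constructed in Lemma \ref{exist}. Optimality is Theorem \ref{opt}, and a stronger form of \eqref{sharp} is Theorem \ref{upper}. These two theorems follow the general pattern of Burkholder's method, as described in \cite{Bu4,Os2}. The main work lies in Lemmas \ref{tech} and \ref{step}. Corollary \ref{bell} gives the exact bound for each starting point, and Corollary \ref{cont} passes to continuous time. In the last section we estimate $B_p$, show that \eqref{old} is never sharp in this range, and recover Cox's constant as $p\to1$.

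\begin{remark}
We do not have a closed formula for $B_p$. It is specified by \eqref{ivp}, from which it can be computed to any prescribed accuracy. The constants $K_p$ for $p>2$ are not determined here.
\end{remark}

\section{Main results}
From now on $1<p<2$. Integration by parts in \eqref{h} gives
\begin{equation}\label{hode}
h(z)-h'(z)=|z-1|^p,\qquad h(1)=h'(1)=\Gamma(p+1).
\end{equation}
For $0<z\le1$, set
$$
m=m(z)=\frac{2z}{1+z^2}\quad\text{and}\quad r=r(z)=\frac{1-z^2}{1+z^2}.
$$
Then $m^2+r^2=1$, $m-z=zr$ and $zm=1-r$. For fixed $z<1$, the quotient $(\delta-z)/\sqrt{1-\delta^2}$ is strictly increasing for $0<\delta<1$, and it equals $z$ at $\delta=m$.

To a function $\varphi$ that agrees with $h$ on $[1,\infty)$ we associate
$$
U(x,\tau)=\begin{cases}\tau^{p/2}\varphi(|x|/\sqrt\tau),&\tau>0,\\ |x|^p,&\tau\le0.\end{cases}
$$
Here $x$ will be the position of a martingale and $\tau$ the amount that its squared jumps have yet to contribute. If $\tau\ge0$ and $x\ge\sqrt\tau$, then
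\begin{equation}\label{outer}
U(x,\tau)=\int_0^\infty\big(x+\sqrt\tau(s-1)\big)^pe^{-s}\,ds.
\end{equation}
In this notation, \eqref{ivp} says that for $0<z<1$,
\begin{equation}\label{Phi}
\min_{m(z)\le\delta\le1}\Phi(z,\delta)=0,\quad\text{where}\quad\Phi(z,\delta)=U(\delta-z,1-\delta^2)-\varphi(z)+\delta\varphi'(z).
\end{equation}

\begin{lemma}\label{exist}
Problem \eqref{ivp} has exactly one continuous solution on $(0,\infty)$. It is positive, increasing and continuously differentiable. The associated function $U$ is continuously differentiable on $\{x>0,\ \tau\ge0\}$, and on this set
$$
Q(x,\tau):=U_x(x,\tau)-2xU_\tau(x,\tau)>0.
$$
\end{lemma}
\begin{proof}
Fix $0<a<1$. For $\varphi\in C[a,1]$ with $\varphi(1)=h(1)$, extended by $h$, let $M\varphi(z)$ be the right-hand side of \eqref{ivp}. By \eqref{outer}, $U$ is continuous on $\{\tau\ge0,\ x\ge a\sqrt\tau\}$. Hence $M\varphi$ is continuous on $[a,1]$, with $M\varphi(1)=h(1)=h'(1)$. Since $\delta\ge m(z)\ge a$,
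$$
|M\varphi_1(z)-M\varphi_2(z)|\le\frac2a\max_{[z,1]}|\varphi_1-\varphi_2|.
$$
So the $n$th iterate of the map $\varphi\mapsto h(1)-\int_z^1M\varphi$ has Lipschitz constant at most $(2/a)^n/n!$, and the map has a unique fixed point. As $a$ is arbitrary, there is a unique solution on $(0,\infty)$, and it is continuously differentiable.

If $z<1$ and $\varphi>0$ on $[z,\infty)$, then \eqref{ivp} gives $\varphi'(z)\le\varphi(z)/z$, and the same holds on $[z,1]$. Therefore $\varphi(z)\ge z\varphi(1)$, and $\varphi$ cannot reach zero. Choosing $\delta=m$ in \eqref{ivp}, we find that
\begin{equation}\label{logder}
\frac{\varphi'(z)}{\varphi(z)}\ge\frac{1-r^p}m=\frac{1-(1-m^2)^{p/2}}m>\frac{pm}2=\frac{pz}{1+z^2},\qquad0<z<1.
\end{equation}
Thus $\varphi$ increases on $(0,1)$, as $h$ does on $[1,\infty)$. Also,
$$
Q(z,1)=(1+z^2)\varphi'(z)-pz\varphi(z)>0,\qquad 0<z<1.
$$
By homogeneity, $Q>0$ when $0<x<\sqrt\tau$.

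Now let $x>0$ and $\theta=\sqrt\tau/x\le1$. Differentiate \eqref{outer}, and in the $\tau$-derivative integrate by parts using $(s-1)e^{-s}=-(se^{-s})'$. The result is
\begin{equation}\label{derivs}
\begin{aligned}
U_x&=px^{p-1}\int_0^\infty(1-\theta+\theta s)^{p-1}e^{-s}\,ds,\\
2U_\tau&=p(p-1)x^{p-2}\int_0^\infty(1-\theta+\theta s)^{p-2}se^{-s}\,ds.
\end{aligned}
\end{equation}
Both expressions are continuous up to $\tau=0$. By concavity of $t^{p-1}$, the first integral is at least $1-\theta+\theta\Gamma(p)$. By convexity of $t^{p-2}$, the second is at most $1-\theta+\theta\Gamma(p)$. Since $\Gamma(p)\le1$,
\begin{equation}\label{Qout}
Q(x,\tau)\ge(2-p)\Gamma(p+1)x^{p-1}=Q(1,1)x^{p-1}>0\qquad\text{if }x\ge\sqrt\tau,\ x>0.\qedhere
\end{equation}
\end{proof}

In what follows, $\varphi$ is this solution and $\varphi(0)=B_p=\varphi(0+)$. We first show that no constant smaller than the one in \eqref{sharp} is possible. The martingales responsible creep away from the origin and occasionally jump toward it or across it.

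\begin{theorem}\label{opt}
Let $V(x,\tau)$ be the infimum of $\E|f_N|^p$ over all $N$ and all real martingales $f_0,\dots,f_N$ that take finitely many values and satisfy $f_0=x$ and $d_1^2+\dots+d_N^2\ge\tau$ everywhere. Then $V\le U$. In particular, there are real martingales with $S(f)\ge1$ everywhere and $\|f\|_p^p$ less than any given number greater than $B_p$.
\end{theorem}
\begin{proof}
The function $V$ is even in $x$, nondecreasing in $\tau$, and equal to $|x|^p$ for $\tau\le0$. For $\tau>0$, scaling gives $V(x,\tau)=\tau^{p/2}v(|x|/\sqrt\tau)$, where $v(z)=V(z,1)$. By Minkowski's inequality $v^{1/p}$ is Lipschitz. It is therefore enough to prove that $v\le\varphi$ on $(0,\infty)$.

A single symmetric step shows that $v(z)\le\frac12(|z+1|^p+|z-1|^p)$, which is $z^p+o(1)$ as $z\to\infty$. Jensen's inequality gives $h(z)\ge z^p$. So if $v(a)>\varphi(a)$ for some $a>0$, then $v-\varphi$ has a positive maximum $\mu$ on $[a,\infty)$, attained at some point $z$.

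If $z<1$, let $\delta$ attain the minimum in \eqref{Phi}. If $z\ge1$, let $\delta=1$ and use \eqref{hode}. In both cases $U(z-\delta,1-\delta^2)=\varphi(z)-\delta\varphi'(z)$. Either $\delta=1$ or $(\delta-z)/\sqrt{1-\delta^2}\ge z\ge a$, so
$$
V(z-\delta,1-\delta^2)\le\varphi(z)-\delta\varphi'(z)+(1-\delta^2)^{p/2}\mu.
$$
Start at $z$ and take a first step equal to $-\delta$ with probability $\varepsilon/(\varepsilon+\delta)$ and equal to $\varepsilon>0$ otherwise. Continuing from each of the two positions with a nearly optimal martingale, we obtain
$$
(\varepsilon+\delta)v(z)\le\varepsilon V(z-\delta,1-\delta^2)+\delta v(z+\varepsilon).
$$
Since $v(z)=\varphi(z)+\mu$ and $v(z+\varepsilon)\le\varphi(z+\varepsilon)+\mu$, it follows that
$$
\varepsilon\big(1-(1-\delta^2)^{p/2}\big)\mu\le\delta\big(\varphi(z+\varepsilon)-\varphi(z)-\varepsilon\varphi'(z)\big).
$$
The right-hand side is $o(\varepsilon)$ as $\varepsilon\to0$, contradicting $\mu>0$.
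\end{proof}

For the inequality itself we need second derivatives. Put
$$
\psi(z)=2U_\tau(z,1)=p\varphi(z)-z\varphi'(z)\quad\text{and}\quad g(z)=-\psi'(z)=z\varphi''(z)-(p-1)\varphi'(z).
$$
Nonnegativity of $g$ expresses the convexity of $t\mapsto\varphi(t^{1/p})$. So the next lemma carries the convexity found in \cite{BS} over from $h$ to $\varphi$.

\begin{lemma}\label{tech}
The function $\varphi'$ is locally Lipschitz on $(0,1)$ and on $(1,\infty)$. At each $z\ne1$ where $\varphi''(z)$ exists, $g(z)>0$ and there is a number $D=D(z)$ such that
\begin{equation}\label{key}
\varphi''(z)-\psi(z)=Dg(z).
\end{equation}
If $z>1$, then $D=1$ and $z\varphi''(z)<\varphi'(z)$. If $z<1$, then $m(z)<D\le1$ and
\begin{equation}\label{square}
z\varphi''(z)-\varphi'(z)\ge Q(D-z,1-D^2)>0.
\end{equation}
\end{lemma}
\begin{proof}
On $(1,\infty)$, $\varphi=h$ is smooth. By \eqref{derivs},
$$
\psi(z)=p(p-1)\int_0^\infty(z+s-1)^{p-2}se^{-s}\,ds,
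$$
so $g=-\psi'>0$. From \eqref{hode}, $h'-h''=p(z-1)^{p-1}$, and hence $p(h-h')=(z-1)(h'-h'')$. This rearranges to \eqref{key} with $D=1$. Also,
$$
h''(z)=p(p-1)\int_0^\infty(z+s-1)^{p-2}e^{-s}\,ds<p(z-1)^{p-2},
$$
so $zh''-h'=(z-1)h''-p(z-1)^{p-1}<0$.

Let $0<z<1$. With $\delta=m(z)+\theta(1-m(z))$, the quantity maximized in \eqref{ivp} is a continuously differentiable function of $(z,\theta)\in(0,1)\times[0,1]$, by Lemma \ref{exist}. Hence $\varphi'$ is locally Lipschitz. Moreover,
\begin{equation}\label{Phid}
\Phi_\delta(z,\delta)=U_x(\delta-z,1-\delta^2)-2\delta U_\tau(\delta-z,1-\delta^2)+\varphi'(z).
\end{equation}

We claim that the minimum in \eqref{Phi} is not attained at $\delta=m$. If it were, we would have $m\varphi'(z)=(1-r^p)\varphi(z)$. At the point $(m-z,1-m^2)=(zr,r^2)$ we have $U_x=r^{p-1}\varphi'(z)$ and $2U_\tau=r^{p-2}\psi(z)$. Using $zm=1-r$ and writing $r=e^{-\sigma}$, we get
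\begin{align*}
\Phi_\delta(z,m)&=(1+r^{p-2})\varphi'(z)-pmr^{p-2}\varphi(z)\\
&=\frac{r^{p-2}\varphi(z)}m\big(r^{2-p}-r^p-(p-1)(1-r^2)\big)\\
&=\frac{2r^{p-1}\varphi(z)}m\big(\sinh((p-1)\sigma)-(p-1)\sinh\sigma\big).
\end{align*}
This is negative, because $\sigma>0$ and $0<p-1<1$. Then $\Phi(z,\delta)<0$ for $\delta$ slightly larger than $m$, contrary to \eqref{Phi}. The claim follows.

Suppose that $\varphi''(z)$ exists, and let $D\in(m(z),1]$ attain the minimum in \eqref{Phi}. For the rest of the proof, $U$, its derivatives and $Q$ are evaluated at $(D-z,1-D^2)$, while $\varphi$ and its derivatives are evaluated at $z$. Since $D>m(z)$, the function $\Phi(\cdot,D)$ is nonnegative near $z$, and it vanishes at $z$. So both it and its derivative vanish there:
\begin{equation}\label{touch}
U=\varphi-D\varphi',\qquad U_x=D\varphi''-\varphi'.
\end{equation}
Furthermore $\Phi_\delta(z,D)\le0$, with equality if $D<1$. By \eqref{Phid} and \eqref{touch}, this means that
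\begin{equation}\label{touch2}
\varphi''\le2U_\tau\quad\text{and}\quad(1-D^2)\varphi''=2(1-D^2)U_\tau.
\end{equation}
The homogeneity of $U$ gives $pU=(D-z)U_x+2(1-D^2)U_\tau$. Substituting from \eqref{touch} and \eqref{touch2}, we obtain
$$
p(\varphi-D\varphi')=(1-Dz)\varphi''+(z-D)\varphi',
$$
which is \eqref{key}. Next,
$$
D\varphi''-\varphi'=U_x=Q+2(D-z)U_\tau\ge Q+(D-z)\varphi'',
$$
which is \eqref{square}. Finally, $g=(z\varphi''-\varphi')+(2-p)\varphi'>0$.
\end{proof}

By \eqref{square}, $\varphi'(z)/z$ increases on $(0,1]$. Therefore
\begin{equation}\label{small}
0<\varphi'(z)\le\Gamma(p+1)z,\qquad0<z\le1.
\end{equation}
It follows that $B_p\ge\frac12\Gamma(p+1)>0$ and that $U$ is continuously differentiable for $\tau>0$, with $U_x(0,\tau)=0$. Since $g>0$, the ratio $\varphi'(z)/z^{p-1}$ increases on $(0,\infty)$, and by \eqref{derivs} its limit is $p$. So $\varphi(z)-z^p$ decreases. It is nonnegative for $z\ge1$, and hence for all $z$. In terms of $U$, with $\tau_+=\max(\tau,0)$,
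\begin{equation}\label{size}
|x|^p\le U(x,\tau)\le|x|^p+B_p\tau_+^{p/2}\quad\text{and}\quad|U_x(x,\tau)|\le p|x|^{p-1}.
\end{equation}
In particular, $U$ is continuous on $\mathbb R^2$.

Equation \eqref{ivp} compares the values of $U$ before and after a jump, but only for jumps that cross the origin and land far enough beyond it. The positivity of $g$ takes care of all other jumps.

\begin{lemma}\label{step}
For all real $x$, $d$ and $\tau$,
\begin{equation}\label{onestep}
U(x+d,\tau-d^2)\ge U(x,\tau)+U_x(x,\tau)d.
\end{equation}
\end{lemma}
\begin{proof}
First suppose that $d^2<\tau$. We fix the landing point $(y,\sigma)=(x+d,\tau-d^2)$ and let the starting point vary. By symmetry and continuity we may assume $y<0$. For real $\delta$, put
$$
x=y+\delta,\quad\tau=\sigma+\delta^2,\quad z=|x|/\sqrt\tau,\quad\Lambda(\delta)=U(x,\tau)-\delta U_x(x,\tau).
$$
With $\delta=-d$, the inequality to be proved is $\Lambda(\delta)\le\Lambda(0)$.

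The function $\Lambda$ is continuous. Away from finitely many values of $\delta$, it is locally Lipschitz and $z$ is a smooth function of $\delta$ with nonzero derivative. So Lemma \ref{tech} applies for almost every $\delta$. We have
$$
2U_\tau=\tau^{p/2-1}\psi(z),\quad U_{xx}=\tau^{p/2-1}\varphi''(z),\quad2U_{x\tau}=-\sgn(x)\,\tau^{(p-3)/2}g(z).
$$
By \eqref{key}, for almost every $\delta$,
\begin{equation}\label{Lam}
\Lambda'(\delta)=\delta\,(2U_\tau-U_{xx}-2\delta U_{x\tau})=\delta\,\tau^{p/2-1}g(z)\Big(\frac{\delta\sgn x}{\sqrt\tau}-D(z)\Big).
\end{equation}

If $\delta<0$, then $|\delta|/\sqrt\tau<\min(z,1)\le D(z)$, so $\Lambda'>0$. If $0<\delta<-y$, then $x<0$, so $\Lambda'<0$. Hence $\Lambda(\delta)\le\Lambda(0)$ for all $\delta\le-y$.

As $\delta$ runs from $-y$ to $\infty$, $z$ increases from $0$ to $1$. Set $\delta_1=\delta/\sqrt\tau$. The number
$$
w=\frac{\delta_1-z}{\sqrt{1-\delta_1^2}}=\frac{|y|}{\sqrt\sigma}
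$$
does not depend on $\delta$, and $\delta_1\ge m(z)$ if and only if $z\le w$. As long as $z\le w$, \eqref{Phi} gives
$$
\Lambda(0)-\Lambda(\delta)=\tau^{p/2}\Phi(z,\delta_1)\ge0.
$$
Once $z>w$, we have $\delta_1<m(z)<D(z)$, and $\Lambda$ decreases by \eqref{Lam}. This proves \eqref{onestep} for $d^2<\tau$ and, by continuity, for $d^2=\tau>0$.

Next let $d^2>\tau>0$. The convex function $s\mapsto|x+s|^p-U(x,\tau)-U_x(x,\tau)s$ is nonnegative at $s=\pm\sqrt\tau$, by the case just proved. It is nonpositive at $s=0$, by \eqref{size}. Therefore it is nonnegative at $s=d$. Finally, for $\tau\le0$, \eqref{onestep} is the convexity of $|x|^p$.
\end{proof}

For $x$ in a Hilbert space, which we may regard as real, write $U(x,\tau)=U(|x|,\tau)$ and $\nabla U(x,\tau)=U_x(|x|,\tau)x/|x|$, with $\nabla U(0,\tau)=0$.

\begin{lemma}\label{hilb}
For all vectors $x,d$ in a Hilbert space and all real $\tau$,
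$$
U(x+d,\tau-|d|^2)\ge U(x,\tau)+\langle\nabla U(x,\tau),d\rangle.
$$
\end{lemma}
\begin{proof}
The case $\tau\le0$ again follows from convexity, so let $\tau>0$. Put $F(\xi,\tau)=U(\sqrt\xi,\tau)$. By Lemma \ref{tech}, $F(\cdot,\tau)$ is continuously differentiable on $[0,\infty)$, convex on $[0,\tau]$ and concave on $[\tau,\infty)$. Since $Q>0$, the function $s\mapsto F(\xi+s,\tau-s)$ increases for $0\le s\le\tau$, and it plainly increases for $s\ge\tau$. Thus
\begin{equation}\label{orth}
F(\xi+\rho^2,\tau-\rho^2)\ge F(\xi,\tau),\qquad\xi,\rho\ge0.
\end{equation}

Fix $b=|x+d|$ and $\rho=|d|$, and let $\xi_0=b^2-\rho^2$. Then $\xi=|x|^2$ lies in the interval $J=[(b-\rho)^2,(b+\rho)^2]$, and $2\langle x,d\rangle=\xi_0-\xi$. It suffices to show that on $J$,
\begin{equation}\label{tang}
L(\xi):=F(\xi,\tau)+(\xi_0-\xi)F_\xi(\xi,\tau)\le F(b^2,\tau-\rho^2).
\end{equation}
Since $L'=(\xi_0-\xi)F_{\xi\xi}$, the function $L$ decreases between $\xi_0$ and $\tau$ and increases elsewhere. Its maximum on $J$ is therefore attained at an endpoint of $J$ or at $\min(\xi_0,\tau)$.

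At the endpoints, \eqref{tang} is Lemma \ref{step}, applied to the real numbers $b\pm\rho$ and $\mp\rho$. At $\xi=\xi_0$ it is \eqref{orth}. In the remaining case, $\xi=\tau\in J$ and $0<\xi_0-\tau\le2\rho\sqrt\tau$. The function
$$
s\mapsto F(\tau+\rho^2+s,\tau-\rho^2)-F(\tau,\tau)-sF_\xi(\tau,\tau)
$$
is concave for $s\ge0$. It is nonnegative at $s=0$ by \eqref{orth}, and at $s=2\rho\sqrt\tau$ by Lemma \ref{step}. So it is nonnegative at $s=\xi_0-\tau$, which is \eqref{tang}.
\end{proof}

\begin{theorem}\label{upper}
If $f$ is a martingale with values in a separable Hilbert space, then
\begin{equation}\label{strong}
B_p\,\E\Big[1-\big(1-S(f)^2\big)_+^{p/2}\Big]\le\|f\|_p^p.
\end{equation}
Consequently, \eqref{sharp} holds.
\end{theorem}
\begin{proof}
We may assume $\|f\|_p<\infty$. Let $\tau_n=1-|d_0|^2-\dots-|d_n|^2$. By Lemma \ref{hilb}, for $n\ge1$,
$$
U(f_n,\tau_n)-U(f_{n-1},\tau_{n-1})\ge\langle\nabla U(f_{n-1},\tau_{n-1}),d_n\rangle.
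$$
All terms are integrable, by \eqref{size} and H\"older's inequality, and the right-hand side has mean zero. Take expectations and add. The sum telescopes to $\E U(f_N,\tau_N)\ge\E U(f_0,\tau_0)$. Lemma \ref{hilb} with $x=0$ gives $U(f_0,\tau_0)\ge U(0,1)=B_p$. Hence, by \eqref{size},
$$
B_p\le\E|f_N|^p+B_p\,\E(\tau_N)_+^{p/2}.
$$
Letting $N\to\infty$ proves \eqref{strong}. The random variable in brackets is nonnegative and equals $1$ where $S(f)\ge1$, so \eqref{strong} applied to $f/\lambda$ yields \eqref{sharp}.
\end{proof}

Lemma \ref{exist}, the estimate \eqref{small}, and Theorems \ref{opt} and \ref{upper} together prove Theorem \ref{main}. They also give a meaning to every value of $\varphi$.

\begin{corollary}\label{bell}
Let $x$ be real and $\tau>0$. The infimum of $\|f\|_p^p$ over all real martingales with $f_0=x$ and $\sum_{n\ge1}d_n^2\ge\tau$ almost surely is $\tau^{p/2}\varphi(|x|/\sqrt\tau)$.
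\end{corollary}
\begin{proof}
By Theorem \ref{opt}, the infimum is at most $U(x,\tau)$. For the converse, repeat the last proof with $\tau_n=\tau-d_1^2-\dots-d_n^2$. It gives $U(x,\tau)\le\E|f_N|^p+B_p\,\E(\tau_N)_+^{p/2}$, and the final term tends to zero by bounded convergence.
\end{proof}

\begin{corollary}\label{cont}
Let $(X_t)_{t\ge0}$ be a real c\`adl\`ag martingale with quadratic variation $[X]$, where $[X]_0=X_0^2$. Then for $\lambda>0$,
$$
\lambda^p\,\Prob\big([X]_\infty^{1/2}\ge\lambda\big)\le B_p^{-1}\sup_t\E|X_t|^p,
$$
and the constant is optimal.
\end{corollary}
\begin{proof}
Apply \eqref{strong} to $X/\lambda$, sampled along a partition of $[0,t]$. As the mesh tends to zero, $X_0^2$ plus the sum of the squared increments of $X$ tends to $[X]_t$ in probability, see \cite[Theorem II.22]{Pr}. The function $s\mapsto1-(1-s)_+^{p/2}$ is bounded and continuous, so we may pass to this limit and then let $t\to\infty$. The constant is optimal because discrete martingales are a special case.
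\end{proof}

\section{Behavior of the optimal constant}
Several facts about $B_p=K_p^{-p}$ can be read off from the preceding section.

\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item $B_p$ can be computed with explicit error bounds: By \eqref{small},
$$
0<\varphi(a)-B_p\le\tfrac12\Gamma(p+1)a^2,\qquad0<a<1.
$$
On $[a,1]$, the iteration in the proof of Lemma \ref{exist} converges to $\varphi$. Its error after $n$ steps is at most $(2/a)^n/n!$ times the initial error.

\item The bound \eqref{old} is strict: The function $\varphi'$ is continuous and increasing on $[0,1]$, and locally Lipschitz on $(0,1)$. Integrating by parts and using \eqref{square},
\begin{equation}\label{ident}
2B_p-\Gamma(p+1)=\int_0^1\big(z\varphi''(z)-\varphi'(z)\big)\,dz>0.
\end{equation}

\item One jump is not enough: The constant of \cite{BS} is $C_p=h(0)$, and $B_p<C_p$. Indeed, the choice $\delta=1$ in \eqref{ivp}, together with \eqref{hode}, shows that $e^{-z}(h-\varphi)$ is nonincreasing on $[0,1]$. It vanishes at $1$. It does not vanish identically, since $\varphi'(0)=0$, whereas $h'(0)=C_p-1<0$ by H\"older's inequality and $C_2=1$.

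\item $K_p$ is a nonincreasing function of $p$ on $(1,2)$: By Corollary \ref{bell}, $1/K_p$ is the infimum of $\|f\|_p$ over a class of martingales that does not depend on $p$.

\item $K_p\to\sqrt e$ as $p\to1$, and $K_p\to1$ as $p\to2$. Both limits follow from the bounds below.
\end{enumerate}

\begin{proposition}\label{bounds}
For $0\le z\le1$, let
$$
\varphi_0(z)=\exp\int_0^z\frac{1-r(t)^p}{m(t)}\,dt\quad\text{and}\quad q_0(z)=(1+z^2)\varphi_0'(z)-pz\varphi_0(z).
$$
Then
$$
\frac{\varphi_0(1)}{\Gamma(p+1)}\le K_p^p\le\frac1{\Gamma(p+1)}\Big(2-\int_0^1r(z)^{p-1}q_0(z)\,dz\Big).
$$
Both bounds tend to $\sqrt e$ as $p\to1$ and to $1$ as $p\to2$.
\end{proposition}
\begin{proof}
By \eqref{logder}, $\varphi'/\varphi\ge\varphi_0'/\varphi_0>pz/(1+z^2)$ on $(0,1)$. So $\varphi\ge B_p\varphi_0$ on $[0,1]$, and the value $z=1$ gives the lower bound. Writing $q(z)=Q(z,1)=\varphi'(z)-z\psi(z)$, we also get
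$$
q=\Big((1+z^2)\frac{\varphi'}\varphi-pz\Big)\varphi\ge B_pq_0\qquad\text{on }(0,1).
$$

By Lemma \ref{tech}, almost everywhere on $(0,1)$,
$$
q'=\varphi''-\psi+zg>\varphi'/z-\psi=q/z.
$$
Hence $q(z)/z^{p-1}$ increases on $(0,1]$. Combining this with homogeneity and \eqref{Qout}, we see that $Q(x,\tau)\ge x^{p-1}q(z)/z^{p-1}$ whenever $0<z<1$, $\tau\ge0$, $x>0$ and $x\ge z\sqrt\tau$. This applies to the point $(D-z,1-D^2)$ in \eqref{square}, for which $D-z>m-z=zr$. Therefore
$$
z\varphi''-\varphi'\ge r^{p-1}q\ge B_p\,r^{p-1}q_0
$$
almost everywhere on $(0,1)$. Inserting this in \eqref{ident} gives the upper bound.

Both bounds are continuous functions of $p$ on $[1,2]$. At $p=1$ we have $\varphi_0=e^{z^2/2}$, which is the profile of the function behind Cox's theorem, see \cite[Chapter 8]{Os2}. In this case $q_0=z^3e^{z^2/2}$, whose integral over $(0,1)$ is $2-\sqrt e$, so both bounds equal $\sqrt e$. At $p=2$ we have $\varphi_0=1+z^2$ and $q_0=0$, so both equal $1$.
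\end{proof}

As an illustration only, a rough quadrature places the two resulting bounds for $K_{3/2}$ near $1.24$ and $1.27$, while \eqref{old} gives about $1.31$.

\begin{thebibliography}{99}

\bibitem{BO} R. Ba\~nuelos and A. Os\c{e}kowski, \emph{Sharp inequalities for the Beurling--Ahlfors transform on radial functions}, Duke Math. J. 162 (2013), 417--434.

\bibitem{BS} A. Ben Said and G. Sinnamon, \emph{Best bounds for the dual Hardy operator minus identity on decreasing functions}, arXiv preprint, July 2025.

\bibitem{Bo} B. Bollob\'as, \emph{Martingale inequalities}, Math. Proc. Cambridge Philos. Soc. 87 (1980), 377--382.

\bibitem{Bu1} D. L. Burkholder, \emph{Martingale transforms}, Ann. Math. Statist. 37 (1966), 1494--1504.

\bibitem{Bu2} D. L. Burkholder, \emph{Boundary value problems and sharp inequalities for martingale transforms}, Ann. Probab. 12 (1984), 647--702.

\bibitem{Bu3} D. L. Burkholder, \emph{Sharp inequalities for martingales and stochastic integrals}, Ast\'erisque 157--158 (1988), 75--94.

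\bibitem{Bu4} D. L. Burkholder, \emph{Explorations in martingale theory and its applications}, \'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX, Lecture Notes in Math. 1464, Springer, 1991, 1--66.

\bibitem{Cox} D. C. Cox, \emph{The best constant in Burkholder's weak-$L^1$ inequality for the martingale square function}, Proc. Amer. Math. Soc. 85 (1982), 427--433.

\bibitem{HIV} I. Holmes, P. Ivanisvili and A. Volberg, \emph{The sharp constant in the weak $(1,1)$ inequality for the square function: a new proof}, arXiv:1710.01346.

\bibitem{Os1} A. Os\c{e}kowski, \emph{On the best constant in the weak type inequality for the square function of a conditionally symmetric martingale}, Statist. Probab. Lett. 79 (2009), 1536--1538.

\bibitem{Os2} A. Os\c{e}kowski, \emph{Sharp Martingale and Semimartingale Inequalities}, Monografie Matematyczne 72, Birkh\"auser, 2012.

\bibitem{Pr} P. E. Protter, \emph{Stochastic Integration and Differential Equations}, 2nd ed., Springer, 2004.

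\bibitem{SV} L. Slavin and V. Vasyunin, \emph{Sharp $L^p$ estimates on BMO}, Indiana Univ. Math. J. 61 (2012), 1051--1110.

\bibitem{SVZZ} D. Stolyarov, V. Vasyunin, P. Zatitskiy and I. Zlotnikov, \emph{Sharp moment estimates for martingales with uniformly bounded square functions}, arXiv:2102.11568.

\end{thebibliography}

\end{document}
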